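\documentclass[12pt,reqno]{article}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\FN}{F_N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CQ}{{\cal Q}}
\newcommand{\inv}{^{-1}}
\newcommand{\Aut}{\mathrm{Aut}}
\def\bar{\overline}
\def\tilde{\widetilde}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Dual $\R$-tree metrics for free groups:\\ a train track proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

A transverse measure on a geodesic lamination of a hyperbolic surface
can be read in two ways. It is a measure on the set of leaves, that is,
a current, and it is the metric of the dual $\R$-tree. Pushing the
current forward to the tree gives back the metric.

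\smallskip

Coulbois, Hilion and Lustig \cite{chl3} examined what remains of this
for a free group $\FN$ of rank $N\geq 2$. A very small $\FN$-tree $T$
with dense orbits has a dual lamination $L(T)$, and a map $\CQ^2$ sends
each leaf to a point of the metric completion $\bar T$. To a current
$\mu$ carried by $L(T)$ they attach the function
\[
d_\mu(P,P')=\mu\big((\CQ^2)\inv([P,P'])\big)\in[0,\infty].
\]
If $\mu$ is unique up to scaling, this is the \emph{dual distance}
$d_*$. It is \emph{zero throughout $T$} if it vanishes on all pairs of
points of $T$, and \emph{infinite throughout $T$} if it is infinite on
all pairs of distinct points of $T$.

\smallskip

Their main theorem concerns an automorphism $\alpha$ that is irreducible
with irreducible powers (\emph{iwip}), its stretching factor
$\lambda_\alpha$ and its forward limit tree $T_\alpha$. We give a
simpler proof of it, including the uniqueness needed to define $d_*$.

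\begin{thm}[\cite{chl3}]
\label{thm:main}
Suppose that $\alpha\in\Aut(\FN)$ is iwip and that
$\lambda_\alpha\neq\lambda_{\alpha\inv}$. Then $L(T_\alpha)$ carries
exactly one current up to scaling, and $d_*$ is either zero throughout
$T_\alpha$ or infinite throughout $T_\alpha$.
\end{thm}

The original proof, the only one we know of, rests on two global
theorems. North--South dynamics on projectivized currents (Martin
\cite{mart}; see Uyanik \cite{uya} for complete proofs) is combined with
a semicontinuity property of supports to identify the current. A finite
non-zero $d_*$ is then shown to define a further tree in the boundary of
Outer space, and North--South dynamics on that space (Levitt and Lustig
\cite{ll}) excludes this tree.

\smallskip

We use neither theorem, and no result of \cite{chl3}. Beyond the basic
properties of the objects in the statement, the inputs are the
Perron--Frobenius theorem and two results of Bestvina and Handel
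\cite{bh}. One provides train tracks. The other serves only to deduce
from $\lambda_\alpha\neq\lambda_{\alpha\inv}$ that $\alpha$ is
\emph{atoroidal}: it has no non-trivial periodic conjugacy class. The
first North--South theorem is replaced by a direct proof of the
following statement.

\begin{thm}
\label{thm:current}
If $\alpha$ is an atoroidal iwip, then $L(T_\alpha)$ carries exactly one
current $\mu$ up to scaling, and
$\alpha_*\mu=\lambda_{\alpha\inv}\inv\,\mu$.
\end{thm}

The second is replaced by a matrix inequality. The $d_*$-lengths of the
edges of a train track for $\alpha$, if finite and not all zero, grow
under iteration both at the rate $\lambda_{\alpha\inv}$ and at the rate
$\lambda_\alpha$.

\smallskip

Theorem~\ref{thm:current} is known. It is derived from North--South
dynamics in \cite[\S5]{chl3}, and again by Kapovich and Lustig in
\cite[\S12]{kl1}. The work closest to ours is their later description of
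all leaves of $L(T_\alpha)$ in \cite{kl2}, and we borrow its plan: leaves
have short legal segments for $\alpha$, so $\alpha$ contracts them, so
they are essentially legal for $\alpha\inv$. Counting illegal turns to
obtain contraction goes back to Bestvina, Feighn and Handel
\cite[\S2]{bfh}. Recovering a measure from nested cones is the classical
method for primitive substitutions (compare \cite{michel}), and the
analogous use of transition matrices for measures on trees is also
familiar (compare \cite{npr}).

\smallskip

What appears to be new is the short proof of contraction in
\S\ref{sec:dual}. A pigeonhole argument finds one disappearing legal
segment on each leaf, and the convergence of a monotone sequence does
the rest. No Nielsen paths, cancellation estimates or rates of
contraction are needed.

\section{Currents on $\FN$}

Let $\tau$ be a finite connected graph without vertices of valence one,
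with an identification $\pi_1\tau=\FN$. The space $\partial^2\FN$ of
pairs of distinct boundary points is the space of oriented lines in the
universal cover $\tilde\tau$. A \emph{path} is a reduced edge path with
at least one edge; it never equals its reverse. We write $\bar w$ for the
reverse of $w$. The lines running through a given path of $\tilde\tau$
form its \emph{cylinder}. Cylinders are compact and open, and every
compact open set is a finite disjoint union of cylinders.

\smallskip

A \emph{current} is a non-zero Radon measure $\mu$ on $\partial^2\FN$
that is invariant under $\FN$ and under reversal of lines. It is
\emph{carried} by a closed set if the complement has measure zero. For a
path $w$ in $\tau$, the \emph{weight} $\mu(w)=\mu(\bar w)$ is the measure
of the cylinder of any lift of $w$. The weights determine $\mu$. An
element $g\neq1$ defines an \emph{integer current} $\mu_g$, whose weight
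$\mu_g(w)$ counts the occurrences of $w$ and of $\bar w$ in the
cyclically reduced loop of $g$. Automorphisms act by
$(\alpha_*\mu)(B)=\mu(\alpha\inv B)$, and $\alpha_*\mu_g=\mu_{\alpha(g)}$.
See \cite{kapo2} for these notions.

\smallskip

The next lemma lets us check linear inequalities between weights on
loops only. It is a form of the well-known density of rational currents,
and its proof is the usual one (compare \cite{kapo1}).

\begin{lem}
\label{lem:loops}
Given a current $\mu$ and finitely many compact open subsets of
$\partial^2\FN$, some finite positive combination of integer currents
agrees with $\mu$ on each of these sets.
\end{lem}

\begin{proof}
After subdividing the sets into cylinders, it is enough to match the
weights of all paths with $R$ edges, for one large $R\geq2$. View such a
path $w$ as an arrow of weight $\mu(w)$ from its prefix to its suffix
with $R-1$ edges. In the resulting finite directed graph, the incoming
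and outgoing weights agree at each vertex. The weighting is therefore a
positive combination of directed cycles: find a cycle in its support,
subtract the largest possible multiple, and repeat. These cycles spell
cyclically reduced loops, representing elements $g_j$, with coefficients
$c_j>0$. Averaging over $w$ and $\bar w$ gives
$\mu(w)=\sum_j\frac12c_j\,\mu_{g_j}(w)$.
\end{proof}

\section{The forward limit tree}

Fix an iwip $\alpha$, and put $T=T_\alpha$, $L=L(T_\alpha)$,
$\lambda=\lambda_\alpha$ and $\lambda_-=\lambda_{\alpha\inv}$.

\begin{rem}
\label{rem:facts}
We use the following definitions and published facts.

\smallskip\noindent
(1) The outer class of $\alpha$ is represented by a \emph{train track
map} $f:\tau\to\tau$ \cite[Theorem~1.7]{bh}. It sends vertices to
vertices, and its iterates send edges to paths. Let $M_{ab}$ be the
number of times $f(b)$ crosses the edge $a$, in either direction. The
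matrix $M$ is primitive, with Perron--Frobenius eigenvalue $\lambda>1$,
and $\tau$ has a metric $d$ in which $f$ stretches each edge uniformly
by $\lambda$ (see also \cite{bfh,kl2}).

\smallskip\noindent
(2) Let $\tilde f$ be the lift of $f$ with
$\tilde f g=\alpha(g)\tilde f$ for all $g\in\FN$. It is a quasi-isometry
which induces $\alpha$ on the boundary, so
$\tilde f^n(l)\supset\alpha^n(l)$ for every line $l$. A segment or line
in $\tilde\tau$ is \emph{legal} if all $\tilde f^n$ are injective on it.
Images of legal segments are legal. An \emph{illegal turn} is a two-edge
path that is not legal, and a path is legal exactly when it contains no
illegal turn. The same terms are used in $\tau$.

\smallskip\noindent
(3) The tree $T$ is the metric quotient of $\tilde\tau$ for the
pseudo-metric $\lim_n\lambda^{-n}d(\tilde f^np,\tilde f^nq)$. It is
minimal and very small, and has dense orbits \cite{gjll,ll}. The
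quotient map $\pi:\tilde\tau\to T$ is continuous, equivariant, onto, and
isometric on legal segments. The map $\tilde f$ induces a homothety $H$
of $T$ of ratio $\lambda$, with $H\pi=\pi\tilde f$ and $Hg=\alpha(g)H$.

\smallskip\noindent
(4) Give $\widehat T=\bar T\cup\partial T$ the observers' topology, the
Hausdorff topology generated by the components of complements of points.
There is an equivariant map $\CQ:\partial\FN\to\widehat T$ such that
$g_n\to X$ implies $g_nP\to\CQ(X)$, for every $P\in T$
(\cite{ll,chlobs}; in this form, \cite[\S2.5]{chlheart}). The dual
lamination
\[
L=\{(X,Y)\in\partial^2\FN\mid\CQ(X)=\CQ(Y)\}
\]
is non-empty and closed, and $\CQ^2(X,Y)=\CQ(X)$ is a continuous map
from $L$ to the metric space $\bar T$ \cite[Theorem~1.1,
Proposition~8.3]{chl2}. The lines in $L$ are its \emph{leaves}.

\smallskip\noindent
(5) An iwip that fixes a non-trivial conjugacy class is induced by a
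pseudo-Anosov homeomorphism of a compact surface
\cite[Theorem~4.1]{bh}. Its stretching factor and that of its inverse
then both equal the dilatation \cite{flp}. Applying this to the powers
of $\alpha$, we see that $\alpha$ is atoroidal if
$\lambda\neq\lambda_-$.
\end{rem}

The homothety $H$ extends to a homeomorphism of $\widehat T$. Letting
$g_n\to X$ in the equation $\alpha(g_n)HP=H(g_nP)$, we obtain
$\CQ\alpha=H\CQ$. Hence
\begin{equation}
\label{eq:commute}
\alpha(L)=L\qquad\text{and}\qquad\CQ^2\alpha=H\CQ^2 .
\end{equation}

\begin{lem}
\label{lem:short}
There is a constant $C$ that bounds the length of every legal segment
contained in a leaf.
\end{lem}

\begin{proof}
Otherwise, translate longer and longer legal segments of leaves so that
their midpoints stay in a compact set. A subsequence of these leaves
converges to a legal leaf $l=(X,Y)$, which $\pi$ maps isometrically onto
a line of $T$. Each half of $l$ contains infinitely many vertices from a
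single $\FN$-orbit. By Remark~\ref{rem:facts}\,(4), the points $\CQ(X)$
and $\CQ(Y)$ are therefore the two ends of $\pi(l)$. This contradicts
$\CQ(X)=\CQ(Y)$.
\end{proof}

\section{Currents on the dual lamination}
\label{sec:dual}

In this section $\alpha$ is atoroidal.

\begin{defn}
Let $w=\sigma^-\sigma\sigma^+$ be a path in $\tilde\tau$ with exactly two
illegal turns, which cut it into the legal paths $\sigma^-$, $\sigma$ and
$\sigma^+$. For $n\geq1$, we call $w$ \emph{$n$-absorbing} if
\[
\tilde f^n(\sigma)\subset\tilde f^n(\sigma^-)\cup\tilde f^n(\sigma^+),
\]
and \emph{absorbing} if this holds for some $n$. The condition is
invariant under $\FN$ and under reversal, so it also makes sense for
paths in $\tau$.
\end{defn}

\begin{lem}
\label{lem:absorb}
Every leaf contains an absorbing path.
\end{lem}

\begin{proof}
Suppose that the leaf $l$ contains none. Its illegal turns cut it into
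legal paths $\sigma_i$, $i\in\Z$, of length at most $C$. The paths
$\sigma_i\sigma_{i+1}$ lie in finitely many orbits, so there are $i<j$
and $g\neq1$ with $g\sigma_i=\sigma_j$ and $g\sigma_{i+1}=\sigma_{j+1}$.

Fix $n\geq1$ and put $S_k=\tilde f^n(\sigma_k)$. The overlap
$S_k\cap S_{k+1}$ is a terminal segment of $S_k$ and an initial segment
of $S_{k+1}$, possibly a point. Let $y_k$ be the vertex of $S_k$ at which
this overlap begins. As $S_k$ is not covered by $S_{k-1}$ and $S_{k+1}$,
the vertex $y_{k-1}$ comes strictly before $y_k$ on $S_k$. The segments
$[y_{k-1},y_k]\subset S_k$ and $[y_k,y_{k+1}]\subset S_{k+1}$ meet only
in $y_k$, so all these segments fit together into a line. The $S_k$ have
length at most $\lambda^nC$, so this line has the same ends as
$\tilde f^n(l)$. It is thus the leaf $\alpha^n(l)$. Since
$[y_{k-1},y_k]$ is legal, Lemma~\ref{lem:short} gives
$d(y_{k-1},y_k)\leq C$.

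Now $\alpha^n(g)$ sends $S_i,S_{i+1}$ to $S_j,S_{j+1}$, and hence $y_i$
to $y_j$. Its translation length in $\tilde\tau$ is therefore at most
$(j-i)C$, for every $n$. Only finitely many conjugacy classes satisfy
this bound, so the class of $g$ is periodic, a contradiction.
\end{proof}

For a current $\mu$, put $\iota(\mu)=\frac12\sum_t\mu(t)$, where $t$ runs
over the illegal turns of $\tau$. Thus $\iota(\mu_g)$ is the number of
illegal turns in the loop of $g$.

\begin{lem}
\label{lem:count}
For every current $\mu$ and every $n\geq1$:
\begin{enumerate}
\item[(a)] $\iota(\alpha^n_*\mu)\leq\iota(\mu)$;
\item[(b)] $\iota(\alpha^n_*\mu)\leq\iota(\mu)-\frac12\mu(w)$ if $w$ is
$n$-absorbing.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:loops} we may take $\mu=\mu_g$. Replacing $g$ by $g^2$,
we may assume that $k=\iota(\mu)$ is even. If $k=0$, the loop of $g$ and
its images are legal, and all terms vanish.

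If $k>0$, the illegal turns cut the axis $l$ of $g$ into legal paths
$\sigma_i$ with $g\sigma_i=\sigma_{i+k}$. The legal paths
$\tilde f^n(\sigma_i)$ cover the axis $\alpha^n(l)$ of $\alpha^n(g)$, and
form at most $k$ orbits under $\alpha^n(g)$. Whenever legal paths cover
an oriented line, each illegal turn of the line is the point where one
of them starts to overlap it. The number of illegal turns per period is
therefore at most the number of orbits in the cover. This proves (a).

Exactly $\mu(w)$ of $\sigma_1,\dots,\sigma_k$ are the middle part of a
lift of $w$ or $\bar w$ in $l$. At least half of these have indices of
the same parity; discard them and their translates by powers of $g$. The
two neighbours of a discarded path are kept, and their images cover its
image. So the remaining images still cover $\alpha^n(l)$, and they form
at most $k-\frac12\mu(w)$ orbits. This proves (b).
\end{proof}

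\begin{prop}
\label{prop:decay}
Let $\mu$ be a current carried by $L$, and put $\mu_n=\alpha^n_*\mu$.
Then $\mu_n(K)\to0$ as $n\to\infty$, for every compact set
$K\subset\partial^2\FN$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:count}\,(a) the sequence $\iota(\mu_n)\geq0$ is
non-increasing, so it converges. For an $m$-absorbing path $w$, part (b)
gives
\[
\mu_n(w)\leq2\big(\iota(\mu_n)-\iota(\mu_{n+m})\big)\longrightarrow0 .
\]
By Lemma~\ref{lem:absorb}, finitely many cylinders of absorbing paths
cover the compact set $K\cap L$. By \eqref{eq:commute}, every $\mu_n$ is
carried by $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:current}]
Read in a basis of $\FN$, the lamination $L$ is a non-empty subshift. It
has a shift-invariant probability measure (Krylov--Bogolyubov), and
adding the reversed measure gives a current carried by $L$.

Let $\mu$ be any such current, and $\mu_k=\alpha_*^k\mu$ for $k\geq0$.
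Choose a train track map $f_-:\tau_-\to\tau_-$ for $\alpha\inv$, with
matrix $M_-$ and count of illegal turns $\iota_-$. In this proof, weights
and legality refer to $\tau_-$. Lemma~\ref{lem:count}\,(a) for
$\alpha\inv$ and Proposition~\ref{prop:decay} give
$\iota_-(\mu_k)\leq\iota_-(\mu_{k+n})\to0$ as $n\to\infty$. Hence
$\iota_-(\mu_k)=0$ for all $k$.

Let $v_k=(\mu_k(e))_e$ be the column vector of weights of the unoriented
edges, and $|v_k|$ the sum of its entries. For a path $w$ with $r$ edges,
let $b_n(w)$ be the row vector whose entry at $e$ counts the occurrences
of $w$ and of $\bar w$ in $f_-^n(e)$. We claim that
\begin{equation}
\label{eq:blocks}
0\leq\mu_k(w)-b_n(w)\,v_{k+n}\leq(r-1)\,|v_{k+n}| .
\end{equation}
Here $\mu_k=\alpha_*^{-n}\mu_{k+n}$. Apply Lemma~\ref{lem:loops} to
$\mu_{k+n}$, for the compact open sets that occur in \eqref{eq:blocks}
and in $\iota_-$. The loops it provides are legal, because
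$\iota_-(\mu_{k+n})=0$. So it suffices to check \eqref{eq:blocks} with a
legal loop $\gamma$ in place of $\mu_{k+n}$. In that case $f_-^n(\gamma)$
is a concatenation, without cancellation, of one block $f_-^n(e)$ for
each edge $e$ of $\gamma$. The middle expression counts the occurrences
of $w$ and $\bar w$ that cross a junction of blocks, and there are at
most $r-1$ for each junction. This proves the claim.

For $r=1$, \eqref{eq:blocks} says that $v_k=M_-^nv_{k+n}$. So $v_k$ lies
in the image of the non-negative cone under every $M_-^n$. As $M_-$ is
primitive, these images shrink to the ray of a positive vector $v$ with
$M_-v=\lambda_-v$. Hence $v_k=c\,\lambda_-^{-k}v$, where $c>0$ depends
only on $\mu$. Letting $n\to\infty$ in \eqref{eq:blocks} gives
\[
\mu_k(w)=c\,\lambda_-^{-k}\lim_{n\to\infty}\lambda_-^{-n}\,b_n(w)\,v .
\]
The limit depends neither on $\mu$ nor on $k$. So $c$ determines $\mu$,
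and $\mu_1=\lambda_-\inv\mu$.
\end{proof}

\section{The dual metric}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Remark~\ref{rem:facts}\,(5), $\alpha$ is atoroidal, so
Theorem~\ref{thm:current} provides the unique current $\mu$. Its
push-forward $\nu=\CQ^2_*\mu$ is an $\FN$-invariant Borel measure on
$\bar T$, and $d_*(P,P')=\nu([P,P'])$. By \eqref{eq:commute} and
Theorem~\ref{thm:current}, every Borel set $B$ satisfies
\begin{equation}
\label{eq:scale}
\nu(HB)=(\alpha_*\inv\mu)\big((\CQ^2)\inv B\big)=\lambda_-\,\nu(B).
\end{equation}
For an edge $e$ of $\tau$, put $u_e=\nu(\pi(\tilde e))\in[0,\infty]$,
where $\tilde e$ is any lift of $e$. Every segment of $T$ is covered by
finitely many segments $\pi(\tilde e)$, namely by the image of an edge
path through preimages of its endpoints.

Suppose that $d_*$ is not infinite throughout $T$, so that $\nu(I)<\infty$
for some non-degenerate segment $I\subset T$. By the covering just noted,
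$I$ contains $\pi(J)$ for a non-degenerate subinterval $J$ of an edge.
Some iterate of $J$ contains a whole edge, so by primitivity some
$\tilde f^m(J)$ contains a lift of every edge. Hence
$u_e\leq\nu(H^mI)=\lambda_-^m\nu(I)<\infty$ for all $e$.

For an edge $b$, the map $\pi$ is injective on the legal path
$\tilde f^n(\tilde b)$. The images of the edges of this path cover
$H^n\pi(\tilde b)$, and cover each point at most twice. With
\eqref{eq:scale} this gives, for the row vector $u=(u_e)_e$,
\[
\lambda_-^n\,u\ \leq\ uM^n\ \leq\ 2\lambda_-^n\,u
\]
entry by entry. Multiply by a positive column vector $x$ with
$Mx=\lambda x$:
\[
\lambda_-^n\,ux\ \leq\ \lambda^n\,ux\ \leq\ 2\lambda_-^n\,ux
\qquad\text{for all }n\geq1 .
\]
Since $\lambda\neq\lambda_-$, this forces $ux=0$, and so $u=0$. Every
segment of $T$ then has $\nu$-measure zero, which means that $d_*$ is
zero throughout $T$.
\end{proof}

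An iwip $\alpha$ is \emph{parageometric} if $T_\alpha$ is a geometric
tree although $\alpha$ is not induced by a surface homeomorphism. Handel
and Mosher \cite{hm} proved that then
$\lambda_\alpha>\lambda_{\alpha\inv}$. We thus also recover the
concluding application of \cite{chl3}.

\begin{cor}
If $\alpha$ is parageometric, then on each of the trees $T_\alpha$ and
$T_{\alpha\inv}$ the dual distance is zero throughout or infinite
throughout.
\end{cor}

\begin{thebibliography}{99}

\bibitem{bfh} M.~Bestvina, M.~Feighn and M.~Handel, \emph{Laminations,
trees, and irreducible automorphisms of free groups}, Geom. Funct. Anal.
7 (1997), 215--244.

\bibitem{bh} M.~Bestvina and M.~Handel, \emph{Train tracks and
automorphisms of free groups}, Ann. of Math. 135 (1992), 1--51.

\bibitem{chlobs} T.~Coulbois, A.~Hilion and M.~Lustig, \emph{Non-unique
ergodicity, observers' topology and the dual algebraic lamination for
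$\R$-trees}, Illinois J. Math. 51 (2007), 897--911.

\bibitem{chl2} T.~Coulbois, A.~Hilion and M.~Lustig, \emph{$\R$-trees and
laminations for free groups II: The dual lamination of an $\R$-tree},
J. London Math. Soc. 78 (2008), 737--754.

\bibitem{chl3} T.~Coulbois, A.~Hilion and M.~Lustig, \emph{$\R$-trees and
laminations for free groups III: Currents and dual $\R$-tree metrics},
J. London Math. Soc. 78 (2008), 755--766; arXiv:0706.0677.

\bibitem{chlheart} T.~Coulbois, A.~Hilion and M.~Lustig,
\emph{$\R$-trees, dual laminations, and compact systems of partial
isometries}, Math. Proc. Cambridge Philos. Soc. 147 (2009), 345--368.
Section numbers refer to arXiv:0712.2946.

\bibitem{flp} A.~Fathi, F.~Laudenbach and V.~Po\'enaru, \emph{Travaux de
Thurston sur les surfaces}, Ast\'erisque 66--67 (1979).

\bibitem{gjll} D.~Gaboriau, A.~Jaeger, G.~Levitt and M.~Lustig, \emph{An
index for counting fixed points of automorphisms of free groups}, Duke
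Math. J. 93 (1998), 425--452.

\bibitem{hm} M.~Handel and L.~Mosher, \emph{Parageometric outer
automorphisms of free groups}, Trans. Amer. Math. Soc. 359 (2007),
3153--3183.

\bibitem{kapo1} I.~Kapovich, \emph{The frequency space of a free group},
Internat. J. Algebra Comput. 15 (2005), 939--969.

\bibitem{kapo2} I.~Kapovich, \emph{Currents on free groups}, Contemp.
Math. 394 (2006), 149--176.

\bibitem{kl1} I.~Kapovich and M.~Lustig, \emph{Intersection form,
laminations and currents on free groups}, Geom. Funct. Anal. 19 (2010),
1426--1467; arXiv:0711.4337.

\bibitem{kl2} I.~Kapovich and M.~Lustig, \emph{Invariant laminations for
irreducible automorphisms of free groups}, Q. J. Math. 65 (2014),
1241--1275; arXiv:1104.1265.

\bibitem{ll} G.~Levitt and M.~Lustig, \emph{Irreducible automorphisms of
$F_n$ have north--south dynamics on compactified outer space}, J. Inst.
Math. Jussieu 2 (2003), 59--72.

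\bibitem{mart} R.~Martin, \emph{Non-uniquely ergodic foliations of thin
type, measured currents and automorphisms of free groups}, Ph.D. thesis,
UCLA, 1995.

\bibitem{michel} P.~Michel, \emph{Stricte ergodicit\'e d'ensembles
minimaux de substitution}, C. R. Acad. Sci. Paris S\'er. A 278 (1974),
811--813.

\bibitem{npr} H.~Namazi, A.~Pettet and P.~Reynolds, \emph{Ergodic
decompositions for folding and unfolding paths in Outer space},
arXiv:1410.8870.

\bibitem{uya} C.~Uyanik, \emph{Dynamics of hyperbolic iwips}, Conform.
Geom. Dyn. 18 (2014), 192--216; arXiv:1401.1557.

\end{thebibliography}

\end{document}
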